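\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
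\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\loc}{\twoheadrightarrow}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Ddim}{Ddim}\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\modf}{mod}\DeclareMathOperator{\coh}{coh}

\begin{document}
\title{Which triangulated categories are metric completions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the categories that arise as Neeman's metric completions of derived categories of directed finite dimensional algebras, or equivalently of smooth projective varieties. Over $\Fb$, and over every field of characteristic zero and finite transcendence degree, an idempotent complete triangulated category is such a completion if and only if it has a countable dg model of finite diagonal dimension. For each bound on the dimension, a single algebra produces all of these categories. As an application, over an arbitrary algebraically closed field, the bounded derived category of every separated scheme of finite type is a metric completion of the derived category of a directed algebra. So is every homotopically finite dg category, although such a category need not have a smooth compactification.
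\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good metric on a triangulated category specifies which sequences of morphisms are Cauchy. Neeman \cite{Neeman25} proved that the compactly supported colimits of these sequences form another triangulated category, the \textit{metric completion}. His original example recovers $\D^b(\modf R)$ from the perfect complexes over a coherent ring $R$. A fixed category carries many other metrics, and a basic problem of the theory is to understand which categories they produce.

Answers are known in a few cases. Cummings and Gratz \cite{CG24} treat the metrics given by $t$-structures on discrete cluster categories. Matou\v{s}ek describes the completions of bounded derived categories for representation-finite algebras \cite{Mat1}, for Dedekind domains and tame hereditary algebras \cite{Mat2}, and for domestic and tubular weighted projective lines \cite{Mat3}. Every completion on his lists is a Verdier quotient or a thick subcategory of the initial category. He also shows that a completion at a constant metric always embeds into the corresponding Verdier quotient \cite[Theorem~1.2]{Mat3}.

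In this paper, we solve the problem for all directed algebras and all smooth projective varieties taken together. The answer depends on one invariant of a dg category $\cA$. Its \textit{diagonal dimension} $\Ddim\cA$ counts the cones needed to build the diagonal bimodule from coproducts of external tensor products (Definition~\ref{D:Ddim}). It is finite for smooth dg algebras, and it does not grow under passage to subcategories or quotients.

We call a field \textit{almost finitely generated} if it is a separable algebraic extension of a finitely generated field. Examples are $\Fb$, $\mathbb{F}_p(t)$, and all fields of characteristic zero and finite transcendence degree. Our first main result provides universal algebras in every characteristic.

\begin{theorem}[Theorem~\ref{T:Universal}]\label{T:IntroUniversal}
Let $k$ be a field which is not a proper subfield of any $\Fb$. Let $k_0\subseteq k$ be almost finitely generated and $d\in\N$. Then there is a directed finite dimensional $k$-algebra $\Lambda$ with the following property. For every countable dg category $\cA$ over $k_0$ with $\Ddim\cA\leq d$, the category $\per(\cA\otimes_{k_0}k)$ is the completion of $\D^b(\modf\Lambda)$ with respect to an additive good metric. The same holds with $\Lambda$ replaced by a suitable smooth projective variety.
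\end{theorem}

In the other direction, we prove over every field that completing raises the diagonal dimension by a bounded amount only (Theorem~\ref{T:Converse}). The two results combine into a characterisation.

\begin{theorem}[Theorem~\ref{T:Characterisation}]\label{T:IntroChar}
Let $k$ be almost finitely generated and not a proper subfield of any $\Fb$. The following are equivalent for an idempotent complete $k$-linear triangulated category $\cT$:
\begin{enumerate}[label=(\roman*)]
\item $\cT$ is a metric completion of $\D^b(\modf\Lambda)$ for a directed algebra $\Lambda$;
\item $\cT$ is a metric completion of $\D^b(\coh X)$ for a smooth projective variety $X$;
\item $\cT$ is a metric completion of $\per B$ for a countable smooth dg algebra $B$;
\item $\cT\simeq\per\cA$ for a countable dg category $\cA$ of finite diagonal dimension.
\end{enumerate}
\end{theorem}

Most categories met in practice are defined over a finitely generated field, so Theorem~\ref{T:IntroUniversal} also applies over large fields such as $\mathbb{C}$.

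\begin{theorem}[Corollary~\ref{C:Examples}]
Over an algebraically closed field, each of the following is a metric completion of the bounded derived category of a directed algebra:
\begin{enumerate}[label=(\roman*)]
\item $\D^b(\coh Y)$ and $\per Y$ for a separated scheme $Y$ of finite type;
\item $\D^b(\modf A)$ and $\per A$ for a finite dimensional algebra $A$;
\item the idempotent completions of the singularity categories of such $Y$ and $A$;
\item $\per A$ for a homotopically finite dg algebra $A$.
\end{enumerate}
\end{theorem}

Part (iv) contrasts with the situation for Verdier quotients. Answering a question of To\"en, Efimov \cite{Efimov20} found a homotopically finite dg category which is not the quotient of a smooth and proper one by a single object, even up to summands. Our results also show why lists like those of \cite{Mat2,Mat3} cannot be continued indefinitely. For instance, the completions of one complex algebra include the derived categories of all smooth surfaces defined over $\overline{\mathbb{Q}}$.

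The closest earlier realisation results concern quotients of finite type. Neeman, Ranicki and Schofield \cite{NRS04} express finitely presented algebras, up to Morita equivalence, as universal localisations of finite dimensional ones. Efimov \cite{Efimov23} shows that finite cell dg categories are quotients of categories with a full exceptional collection. Orlov \cite{Orlov16} embeds the latter into smooth projective varieties. Our invariant is a variant, with coproducts allowed, of the diagonal dimension of \cite{BF12,EL21}, and Olander \cite{Olander} uses a related dimension to obstruct fully faithful functors.

The proof of Theorem~\ref{T:IntroUniversal} has three steps. In Section~\ref{sec:dimension}, we write $\cA$ as a quotient of a category with boundedly many layers of exceptional objects. In Section~\ref{sec:universal}, the Breen--Deligne resolution compresses all the linear algebra of such categories into one finite dimensional algebra, and what remains is a power of the infinite star quiver. In Section~\ref{sec:cutting}, we realise the star inside a category of finite type, using the Weyl algebra in characteristic zero and the Frobenius map in characteristic $p$. A non-constant metric then discards everything else.

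Neither the bound $d$ nor the subfield $k_0$ can be dropped (Subsection~\ref{SS:Limits}). We do not know whether the theorems hold over proper subfields of $\Fb$. The algebras we construct are very large.

\section{Preliminaries}

\subsection{Notation and conventions}
Dg categories are small and linear over a field $k$. Modules are right modules and tensor products are derived. We treat $\D(\cA)$ as a $k$-linear stable $\infty$-category, so all diagrams are homotopy coherent, and coproduct preserving functors between derived categories are the same as bimodules. We write $h_a$ for a representable module, $\per\cA$ for the compact objects, and $\Delta$ for the diagonal bimodule. A module is \textit{countable} if its values have cohomology of countable dimension. A dg category is \textit{countable} if it has countably many objects and its representable modules are countable.

A category $K$ is \textit{loop-free} if it has no cycle of non-identity morphisms. Its \textit{height} is the supremum of the lengths of chains of such morphisms. If $kK$ is the linearisation of $K$, then $\D(kK)$ is the category of presheaves on $K$ with values in $\D(k)$. A poset is \textit{lower finite} if each element has only finitely many elements below it. The \textit{star} $\St$ is the poset $\{0,1,2,\ldots\}$ whose only strict relations are $0<i$ for $i\geq1$.

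\subsection{Metrics and completions}
A \textit{good metric} on a triangulated category $\cS$ is a family $\{B_n\}_{n\in\N}$ of extension-closed subcategories containing $0$ such that $\Sigma^jB_{n+1}\subseteq B_n$ for $|j|\leq1$. It is \textit{additive} if the $B_n$ are closed under summands. A sequence $S_1\to S_2\to\cdots$ is \textit{Cauchy} if each $B_n$ contains the cones of almost all of its morphisms.

We only complete categories $\cS=\per\cB$. Put
\[
\cY_s:=\{F\in\D(\cB):\Hom(B_s,F)=0\}.
\]
These classes are closed under coproducts and extensions, and $\Sigma^j\cY_s\subseteq\cY_{s+|j|}$. We use the following description of the completion.

\begin{theorem}[{\cite[Example~3.9, Theorem~3.23]{Neeman25}}]
The completion $\fS(\cS)$ is triangle equivalent to the subcategory of $\D(\cB)$ consisting of those homotopy colimits of Cauchy sequences that lie in $\bigcup_s\cY_s$.
\end{theorem}

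\subsection{Localisation and gluing}
For a set $\cC\subseteq\per\cB$, let $\cC^\perp$ consist of the modules $X$ with $\RHom(\cC,X)=0$. We call them \textit{local}. The inclusion $i$ of $\cC^\perp$ preserves coproducts and has a left adjoint $L$. By \cite{Neeman92}, the kernel of $L$ is the localising subcategory generated by $\cC$, and $L$ identifies the Verdier quotient $\per\cB/\langle\cC\rangle$ with a dense triangulated subcategory of the compact objects of $\cC^\perp$. By \cite{Thomason97}, a dense triangulated subcategory contains every object whose class in $K_0$ is zero. In particular, it contains the cone of every endomorphism.

\begin{definition}
We write $\cB\loc\cA$ if $\D(\cA)\simeq\cC^\perp$ for a countable set $\cC\subseteq\per\cB$. We then call $\cA$ a \textit{localisation} of $\cB$.
\end{definition}

This relation is transitive. It is compatible with opposites, tensor products and field extensions, and the induced localisation of bimodules takes $\Delta$ to $\Delta$. By the Yoneda lemma, inverting a natural map $X(b)\to X(b')$ is an orthogonality condition of the above kind.

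Let $\Phi:\D(\cA)\to\D(\cB)$ preserve coproducts. The \textit{gluing} $\cA\sqcup_\Phi\cB$ is the triangular dg category with the objects of $\cA$ and $\cB$ and with $\Hom(b,a)=(\Phi h_a)(b)$. Its modules are the triples $(X,Y,\Phi X\to Y)$, which we abbreviate to $(X,Y)$. The functors $(X,Y)\mapsto X$ and $(X,Y)\mapsto Y$ have left adjoints $X\mapsto(X,\Phi X)$ and $Y\mapsto(0,Y)$.

\begin{lemma}\label{L:Gluing}
Suppose $\cA'\loc\cA$ and $\cB'\loc\cB$, and let $\Phi':\D(\cA')\to\D(\cB')$ preserve coproducts. Then $\cA'\sqcup_{\Phi'}\cB'\loc\cA\sqcup_{L\Phi'i}\cB$.
\end{lemma}

\begin{proof}
A triple has local components precisely when it is orthogonal to the objects $(C,\Phi'C)$ and $(0,C')$, where $C$ and $C'$ run through the two defining sets. A map $\Phi'iX\to iY$ is the same as a map $L\Phi'iX\to Y$.
\end{proof}

\subsection{Layered categories}
A dg category $\cG$ is \textit{layered of depth $m$} if its objects are divided into layers $1,\ldots,m$ so that $\cG(a,a)=k$, and $\cG(a,b)=0$ for $a\neq b$ unless $a$ lies in a lower layer than $b$. Depths add up under gluing. If the top layer is $I$, then $\cG=k^{(I)}\sqcup_\Phi\cG'$, where $k^{(I)}$ is the linearisation of the set $I$. Here $\Phi$ amounts to a family of $\cG'$-modules $M_v$ for $v\in I$, and shifting these does not change $\D(\cG)$.

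A layered category is \textit{exceptional} if it has finitely many objects and finite dimensional cohomology. If it is also concentrated in degree zero, we call it a \textit{directed algebra}. Directed algebras are smooth and have finite global dimension.

\begin{lemma}\label{L:Restriction}
Let $\cH$ be countable and layered. Suppose that each $h_a$ has finite dimensional total cohomology. Then $\cH\loc\cH'$ for every full subcategory $\cH'\subseteq\cH$.
\end{lemma}

\begin{proof}
The simple modules $S_a$ are perfect, by induction on the layer of $a$. Restriction to $\cH'$ has a fully faithful right adjoint. Filtering modules by layers shows that its kernel is generated by the $S_a$ with $a\notin\cH'$.
\end{proof}

For $K$ loop-free, let $\sd K$ be the poset of chains $x_0\to\cdots\to x_n$ of non-identity morphisms, where $n\geq0$, ordered by passage to faces. It is lower finite and has the same height as $K$. Let $\lambda:\sd K\to K$ be the last vertex functor. The first two assertions below are standard.

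\begin{lemma}\label{L:Subdivision}
Let $K$ be countable and loop-free. Then $k\sd K\loc kK$, and precomposition with $\lambda$ preserves homotopy colimits of diagrams on $K$. If $P$ is a countable poset of height less than $N$, then $k\St^N\loc kP$.
\end{lemma}

\begin{proof}
For a presheaf $Y$, the value $(\lambda_*Y)(x)$ is the limit of $Y$ over the pairs $(\sigma,f:\lambda\sigma\to x)$. The inclusion of the fibre $\lambda^{-1}(x)$ among these pairs has a left adjoint, which appends $f$ to $\sigma$ if $f\neq\id$. So the limit can be taken over the fibre, and the fibre has a least element. It follows that $\lambda^*$ is fully faithful and that its image consists of the presheaves inverting all morphisms in the fibres. In particular $\lambda_!k\simeq k$ for the constant presheaves, which gives the assertion on colimits.

Choose a strictly increasing map $P\to\{1,\ldots,N\}$ and label the elements of $P$ by distinct positive integers. Encode a chain by writing each of its labels in the corresponding position and $0$ elsewhere. This makes $\sd P$ a full subposet of $\St^N$, so Lemma~\ref{L:Restriction} applies.
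\end{proof}

Let $C_c$ be the linear category $c\to c-1\to\cdots\to0$ with zero composites. A complex in homological degrees $[0,c]$ is a functor $M$ on $C_c$. The simple module $S_0$ has the resolution $h_c\to\cdots\to h_0$, so the complex is recovered as $S_0\otimes_{C_c}M$.

\begin{lemma}\label{L:Ordinary}
For every exceptional $\cE$ there is a directed algebra $\Lambda$ with $\Lambda\loc\cE$.
\end{lemma}

\begin{proof}
Write $\cE$ as the gluing of $k$ and $\cE'$ along a module $M$. By induction, there is a directed algebra $\Lambda'\loc\cE'$. After a shift, $iM$ is a complex of finite dimensional $\Lambda'$-modules in homological degrees $[0,c]$. Glue $C_c$ and $\Lambda'$ along this bimodule. Localising at $h_1,\ldots,h_c$ gives $C_c\loc k$ with $i(k)=S_0$. Now apply Lemma~\ref{L:Gluing}.
\end{proof}

\section{Diagonal dimension}\label{sec:dimension}

In this section, the field $k$ is arbitrary. Subsection~\ref{SS:Resolutions} relates the diagonal dimension to layered categories. We bound the dimension of completions in Subsection~\ref{SS:Converse}, and we present categories of finite dimension as localisations in Subsection~\ref{SS:Layered}.

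\subsection{Resolutions of the diagonal}\label{SS:Resolutions}
For a class $\cP$ of objects, $\cP^{*\ell}$ denotes the $\ell$-fold extension $\cP*\cdots*\cP$.

\begin{definition}\label{D:Ddim}
Let $\cP$ be the class of coproducts of bimodules $N\boxtimes M$ with $N\in\D(\cA^\op)$ and $M\in\D(\cA)$. The \textit{diagonal dimension} $\Ddim\cA$ is the infimum of those $d$ for which $\Delta$ is a summand of an object of $\cP^{*(d+1)}$.
\end{definition}

This is a Morita invariant, and it is finite for smooth dg algebras. Restriction to a full subcategory and localisation both preserve $\cP$ and $\Delta$, so they do not increase $\Ddim$.

A bimodule is \textit{semifree of length $m$} if, as a graded bimodule, it is a sum of shifts of $\cA(c_\alpha,-)\otimes\cA(-,b_\alpha)$ for $\alpha\in I_1\sqcup\cdots\sqcup I_m$, and the differential of a generator in $I_j$ involves only generators in $I_1\cup\cdots\cup I_{j-1}$.

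\begin{lemma}\label{L:Local}
Let $\cA$ be countable. Suppose that every morphism from a perfect bimodule to $\Delta$ factors through $\cP^{*\ell}$. After replacing $\cA$ by a Morita equivalent countable dg category, $\Delta$ is quasi-isomorphic to a semifree bimodule of length $2\ell$ with a countable basis. In particular, $\Ddim\cA\leq2\ell-1$.
\end{lemma}

\begin{proof}
Let $\cP_0$ consist of the finite sums of $N\boxtimes M$ with $N$ and $M$ perfect. We claim that a morphism from a perfect $K$ to $F\in\cP^{*\ell}$ factors through $\cP_0^{*\ell}$. For $\ell=1$, this holds because modules are filtered colimits of perfect ones. In general, take a triangle $F_1\to F\to F_2$ with $F_1\in\cP^{*(\ell-1)}$ and $F_2\in\cP$. Factor $K\to F_2$ through $F_2'\in\cP_0$. The fibre $K'$ of $K\to F_2'$ maps to $F_1$, and this map factors through some $F_1'\in\cP_0^{*(\ell-1)}$. Then $K\to F$ factors through the pushout of $K\leftarrow K'\to F_1'$, which lies in $F_1'*F_2'$.

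By countability, $\Delta=\hocolim K_n$ with $K_n$ perfect. Each $K_n\to\Delta$ factors through some $K_n'\in\cP_0^{*\ell}$, and $K_n'\to\Delta$ factors through a later $K_m$. Passing to a subsequence gives $\Delta\simeq\hocolim K_n'$. This is the cone of an endomorphism of $\bigoplus K'_n$. Finally, enlarge $\cA$ so that the countably many perfect modules involved become representable.
\end{proof}

Let $\cA_m$ be the layered category with objects $(a,j)$ for $a\in\cA$ and $1\leq j\leq m$, in which $\cA_m((a,j),(a',j'))=\cA(a,a')$ for $j<j'$. Let $\phi:\cA_m\to\cA$ forget the layer.

\begin{lemma}\label{L:Lifting}
A semifree $\cA$-bimodule $K$ of length $m$ is isomorphic to $\cA\otimes_{\cA_m}N$ for a semifree $\cA_m$-$\cA$-bimodule $N$ with the same basis. If the basis is finite, then $\cA_m$ can be replaced by a finite dimensional, not necessarily full, dg subcategory.
\end{lemma}

\begin{proof}
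For $\alpha\in I_j$, replace $\cA(c_\alpha,-)$ by $\cA_m((c_\alpha,j),-)$. The component of the differential from $\alpha$ to $\beta$ lies in $\cA(c_\beta,c_\alpha)\otimes\cA(b_\alpha,b_\beta)$, and $\beta$ is in a lower layer than $\alpha$. So the same components define a differential on $N$. For the last assertion, note that finitely many morphisms of a layered category generate a finite dimensional dg subcategory.
\end{proof}

\subsection{The dimension of a completion}\label{SS:Converse}

\begin{theorem}\label{T:Converse}
Let $\cB$ be countable with $\Ddim\cB\leq d$, and equip $\cS=\per\cB$ with any good metric. Every full dg subcategory $\cA$ of $\fS(\cS)\subseteq\D(\cB)$ with countably many objects is countable and satisfies $\Ddim\cA\leq4d+3$. If $k$ is countable, then $\fS(\cS)$ has countably many isomorphism classes.
\end{theorem}

\begin{proof}
Let $T=\hocolim T_n$ for a Cauchy sequence, and fix $s$. Choose $n$ beyond which all cones lie in $B_{s+2}$. The Milnor sequence gives
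\begin{equation}\label{E:Milnor}
\Hom(T,F)\simeq\Hom(T_n,F)\quad\text{for all }F\in\cY_s.
\end{equation}
This shows that $\cA$ is countable. It also shows that $\RHom(T,-)$ commutes with coproducts of objects from a fixed $\cY_s$. If $T\in\cY_s$, then $T$ is the reflection of $T_n$ into $\cY_s$, so it is determined by the pair $(T_n,s)$. This proves the last assertion.

We verify the hypothesis of Lemma~\ref{L:Local} with $\ell=2d+2$. It suffices to treat morphisms $K\to\Delta$ with $K$ semifree on a finite basis. By Lemma~\ref{L:Lifting} and adjunction, such a morphism factors through $\cA\otimes_\cD\cA$ for a finite dimensional layered $\cD$ and a dg functor $\cD\to\cA$. This functor is an object $E\in\D(\cD^\op\otimes\cB)$. Define
\[
H:\D(\cD^\op\otimes\cB)\to\D(\cD^\op\otimes\cA),\qquad (HF)(a,T)=\RHom(T,F(a)).
\]
Then $\cA\otimes_\cD\cA=\cA\otimes_\cD HE$. Writing $\cP$ also for the coproducts of external products in $\D(\cD^\op\otimes\cA)$, it is enough to show that $HE$ is a summand of an object of $\cP^{*\ell}$.

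Suppose that $\cD$ is concentrated in degrees $[-w,w]$, and put $b=2w+2$. For a left $\cD$-module $Z$, let $Z_n$ be the dg submodule generated by the elements of degree in $[nb,(n+1)b)$. Only consecutive $Z_n$ share a degree, so
\[
0\to\bigoplus(Z_n\cap Z_{n+1})\to\bigoplus Z_n\to Z\to0
\]
is exact. Let $\cQ$ consist of the coproducts of objects $Z\boxtimes M$ with $M\in\D(\cB)$ and $Z$ concentrated in degrees $[-2b,2b]$. The exact sequence and the identity $E=E\otimes_\cB\Delta$ show that $E$ is a summand of an object of $\cQ^{*\ell}$.

Let $\cY_s^\cD$ consist of the bimodules whose values at all objects of $\cD$ lie in $\cY_s$.

\textit{Claim.} For $F\in\cQ^{*r}$ and $s\in\N$, there is a triangle $U\to F\to F'$ such that $\Hom(U,\cY^\cD_s)=0$, $F'\in\cY^\cD_{s'}$ for some $s'$, and $HF'\in\cP^{*r}$.

Let first $F=\bigoplus Z_\alpha\boxtimes M_\alpha\in\cQ$. By the bar resolution, each $Z_\alpha$ is a finite extension of modules $\cD(a,-)\otimes V$ with $V$ concentrated in degrees $[-c,c]$, where $c$ depends only on $\cD$. A set of compact objects generates a torsion pair \cite[Theorem~4.3]{AI12}. Hence there are triangles $U_\alpha\to M_\alpha\to M'_\alpha$ with $M_\alpha'\in\cY_{s+c}$ and $\Hom(U_\alpha,\cY_{s+c})=0$. Take
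\[
U=\bigoplus Z_\alpha\boxtimes U_\alpha,\qquad F'=\bigoplus Z_\alpha\boxtimes M'_\alpha.
\]
Then $\Hom(U,\cY_s^\cD)=0$ and $F'\in\cY^\cD_{s+c+2b}$. By \eqref{E:Milnor}, we have $HF'\simeq\bigoplus Z_\alpha\boxtimes\RHom(-,M'_\alpha)\in\cP$.

For the inductive step, take a triangle $F_1\to F\to F_2\to\Sigma F_1$. Apply the claim to $F_1$ and $s$, obtaining $F_1'\in\cY^\cD_{s_1}$. Then apply it to $F_2$ and $\max(s,s_1+1)$. The map $F_2\to\Sigma F_1'$ factors through $F_2'$, and the $3\times3$ lemma gives a triangle with $U\in U_1*U_2$ and $F'\in F_1'*F_2'$. This proves the claim.

As $\cD$ has finitely many objects, $E\in\cY_s^\cD$ for some $s$. A split epimorphism $F\to E$ with $F\in\cQ^{*\ell}$ therefore factors through $F'$. So $HE$ is a summand of $HF'\in\cP^{*\ell}$.
\end{proof}

\subsection{Layered presentations}\label{SS:Layered}

\begin{proposition}\label{P:Layered}
If $\cA$ is countable and $\Ddim\cA\leq d$, then $\cG\loc\cA$ for a countable layered category $\cG$ of depth $8(d+1)$.
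\end{proposition}

\begin{proof}
Put $m=2d+2$. By Lemmas~\ref{L:Local} and~\ref{L:Lifting}, we may assume that $\Delta\simeq\cA\otimes_{\cA_m}N$ with $N$ countable. Thus the functors $F=\phi^*$ and $G=-\otimes_{\cA_m}N$ satisfy $GF\simeq\id$.

By gluing two copies of $\bigsqcup_{n\in\N}\cA_m$, we obtain a countable layered category $\cE$ of depth $2m$ whose modules are the families
\[
\big(Y_n\to Y_n'\leftarrow FGY_{n+1}\big)_{n\in\N},\qquad Y_n,Y_n'\in\D(\cA_m).
\]
Define $j:\D(\cA)\to\D(\cE)$ by $Y_n=Y_n'=FX$, with the identity and $FGFX\simeq FX$ as structure maps. The complex $\RHom(jX,jX')$ is the homotopy limit of the tower with all terms $\RHom(FX,FX')$ and with transition maps induced by $FG$. On cohomology, the transition map is an idempotent, and $F$ identifies its image with $H^*\RHom(X,X')$. Hence $j$ is fully faithful.

Each value of $jX$ is naturally a value of $X$. So $j$ preserves limits and colimits, and its left adjoint takes representable modules to representable modules. The resulting idempotent monad $T$ on $\D(\cE)$ is therefore given by a countable bimodule.

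Put $\cG=\cE\sqcup_T\cE$. Call a triple $(Z,Z',TZ\to Z')$ local if the composite $Z\to TZ\to Z'$ is invertible. These triples form the orthogonal of a countable set of perfect modules. In a local triple, $Z$ is a retract of $TZ$ and hence lies in the image of $j$. Both $Z\to TZ$ and $TZ\to Z'$ are then invertible. So the local triples are exactly the triples $(jX,TjX,\id)$, and they form a category equivalent to $\D(\cA)$.
\end{proof}

Gluings like the one in the last paragraph are familiar from the work of Efimov, and they are related to the construction in \cite{LT23}.

\section{Universal layered categories}\label{sec:universal}

Throughout this section, $k$ is a finitely generated field and complexes are graded homologically. Our aim is to obtain all countable layered categories of a given depth from a single one (Theorem~\ref{T:Star}).

\subsection{Resolutions of a fixed shape}
The Breen--Deligne theorem \cite[Theorem~4.5]{Scholze} states that abelian groups $N$ have a functorial resolution in which each term is a finite sum of groups $\Z[N^r]$. We need the following version. Finiteness results of this kind are studied in \cite{DT23}.

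\begin{lemma}\label{L:BD}
Let $\Lambda$ be a finite dimensional $k$-algebra. Countable $\Lambda$-modules $N$ have a functorial resolution $\mathbf{B}(N)\to N$ in which each term is a finite sum of modules $P_r(N):=k[N^r]\otimes\Lambda$.
\end{lemma}

\begin{proof}
We work in the abelian category of all functors from countable $\Lambda$-modules to $\Lambda$-modules. The $P_r$ are projective by the Yoneda lemma. Call a complex \textit{$n$-finite} if it receives a map from a bounded complex of finite sums of functors $P_r$ whose cone has no homology in degrees $\leq n$. We use two facts, which are proved as for pseudo-coherent complexes over a ring. The cone of a map from an $(n-1)$-finite complex to an $n$-finite complex is $n$-finite. A functor that is $n$-finite for all $n$ has a resolution of the required form.

Let $k'$ be the prime field and put $T(N)=N\otimes_{k'}\Lambda$. Tensoring the Breen--Deligne resolution over $\Z$ with $\Lambda$ gives a complex $C$ which is $n$-finite for all $n$. In characteristic zero, $C\simeq T$. In characteristic $p$, there is a triangle $\Sigma T\to C\to T$, so $T$ is $n$-finite whenever it is $(n-2)$-finite. In both cases, $T$ is $n$-finite for all $n$.

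The ring $\Lambda^\op\otimes_{k'}\Lambda$ is noetherian because $k$ is finitely generated. So the bimodule $\Lambda$ has a resolution by free bimodules of finite rank over this ring, and the resolution splits as a complex of left modules. Tensoring it with $N$ resolves the identity functor by finite sums of copies of $T$. Hence the identity functor is $n$-finite for all $n$.
\end{proof}

\begin{proposition}\label{P:Shape}
Let $\Lambda$ be a directed algebra and $h,c\geq0$. There are a finite loop-free category $\cI$ and a functor $U$ from $\cI$ to bounded complexes of finite dimensional $\Lambda$-modules with the following property. If $P$ is a countable poset of height at most $h$, and $M\in\D(\Lambda\otimes kP)$ is countable with homology in degrees $[0,c]$, then
\[
M\simeq k[X]\otimes_{\cI}U
\]
for some presheaf $X$ of countable sets on $\cI\times P$.
\end{proposition}

\begin{proof}
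Suppose first that $c=0$. Let $\ell$ be the depth of $\Lambda$ plus $h$. It bounds the global dimension of $\Lambda\otimes kP$.

Decompose $\mathbf{B}_{\leq\ell+1}(N)$ into summands $k[\Hom(\Lambda^{r_s},N)]\otimes h_{\lambda_s}$, where $\lambda_s$ is an object of $\Lambda$, and let $\deg s$ be the degree of the summand $s$. By the Yoneda lemma, the component of the differential from $s$ to $s'$ is a finite sum $\sum e^*\otimes a_e$ with $e:\Lambda^{r_{s'}}\to\Lambda^{r_s}$ and $a_e\in\Lambda$. Let $\cI_0$ have the indices $s$ as objects. Its non-identity morphisms $s'\to s$ are the linear maps obtained by composing these $e$. They raise the degree, so $\cI_0$ is finite and loop-free. The same sums define a differential on
\[
U_0=\bigoplus_s\Sigma^{\deg s}k\cI_0(s,-)\otimes h_{\lambda_s}.
\]
For the presheaf $X_N(s)=\Hom(\Lambda^{r_s},N)$, we have $k[X_N]\otimes_{\cI_0}U_0=\mathbf{B}_{\leq\ell+1}(N)$.

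Let $\cI_1$ be the category of the ordinals $[0],\ldots,[h]$ and monotone injections. Put $\cI=\cI_1\times\cI_0$ and $\deg([m],s)=m+\deg s$. Let $U([m],s)$ be the tensor product of $U_0(s)$ with the chain complex of the $m$-simplex. Define a presheaf on $\cI\times P$ by
\[
X'([m],s)=\bigsqcup_{p_0<\cdots<p_m}P(-,p_0)\times X_{M(p_m)}(s).
\]
Then $F=k[X']\otimes_\cI U$ is the bar resolution over $P$ of the complex $p\mapsto\mathbf{B}_{\leq\ell+1}(M(p))$. It consists of free $\Lambda\otimes kP$-modules, with one basis element for each representable summand of each $X'(t)$, $t\in\cI$. Moreover, $H_0F=M$ and $H_jF=0$ for $0<j\leq\ell$.

The module $J=\ker(F_\ell\to F_{\ell-1})$ is projective, and the boundaries of the basis elements of $F_{\ell+1}$ generate it. Select among them a basis of $J/\operatorname{rad}J$. As the radical is nilpotent, the selected boundaries generate $J$ freely. Define $X\subseteq X'$ by keeping everything in degrees $\leq\ell$, the selected summands in degree $\ell+1$, and nothing in higher degrees. This is a subpresheaf, and $k[X]\otimes_\cI U$ resolves $M$.

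For general $c$, represent $M$ by a complex of countable modules in degrees $[0,c]$. View it as a module over $C_c^\op\otimes\Lambda\otimes kP$. Apply the first case to the algebra $C_c^\op\otimes\Lambda$, and then replace $U$ by $S_0\otimes_{C_c}U$.
\end{proof}

\subsection{Removing the shifts}

\begin{lemma}\label{L:Shift}
There are a countable lower finite poset $Z$ of height two, a localisation $kZ\loc k$, and a number $c$ with the following property. For every countable category $\cH$ concentrated in degree zero, each countable $M\in\D(\cH)$ is the localisation of a countable $\widetilde M\in\D(\cH\otimes kZ)$ with homology in degrees $[-c,c]$.
\end{lemma}

\begin{proof}
Let $Z$ consist of squares $a_n<b_n,b'_n<d_n$ for $n\in\Z$, joined by the relations $a_{n+1}<d_n$. Call a presheaf $Y$ local if it vanishes at all $b_n$ and $b_n'$, takes each square to a cartesian square, and inverts each $a_{n+1}<d_n$. The nerve of $Z$ is glued from the squares and the joining edges along vertices. Hence $Y\mapsto Y(a_0)$ identifies the local presheaves with $\D(k)$, and $Lh_{a_n}\simeq\Sigma^nk$.

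Represent an isomorphism $Lh_{a_0}\simeq\Sigma Lh_{a_{-1}}$ by a roof and translate it by $n$. We obtain perfect modules $V_n$ and maps $h_{a_n}\leftarrow V_n\to\Sigma h_{a_{n-1}}$ inverted by $L$. The homology of $V_n$ lies in a range of degrees independent of $n$.

Represent $M$ by a complex of countable modules with cycles $K_n\subseteq M_n$. Let $N_n$ be the complex $M_{n+1}\to K_n$ in degrees $1$ and $0$. There is an exact sequence
\[
0\to\bigoplus\Sigma^nK_n\to\bigoplus\Sigma^nN_n\to M\to0,
\]
whose first map is the difference of the inclusions $K_n\to N_n$ and $K_n\to\Sigma^{-1}N_{n-1}$. Tensoring these inclusions with the two legs of the roofs gives a map
\[
\bigoplus K_n\boxtimes V_n\to\bigoplus N_n\boxtimes h_{a_n}.
\]
Let $\widetilde M$ be its cone. Applying $L$ recovers the first map of the exact sequence, up to a non-zero scalar on each component. The components form a zigzag, so the scalars can be removed by rescaling the summands. Thus $L\widetilde M\simeq M$.
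\end{proof}

\subsection{Powers of the star}

\begin{theorem}\label{T:Star}
For every $m$, there are a directed algebra $\Lambda$ and a number $N$ such that $\Lambda\otimes k\St^N\loc\cG$ for every countable layered category $\cG$ of depth $m$.
\end{theorem}

\begin{proof}
We use induction on $m$, starting from the empty category. Let $\Lambda$ and $N$ work for $m-1$. Write $\cG=k^{(I)}\sqcup_\Phi\cG'$ with gluing modules $M_v$, $v\in I$. Put $P=\St^N\times Z$ and $\cH=\Lambda\otimes kP$, so that $\cH\loc\cG'$.

Apply Lemma~\ref{L:Shift} to $iM_v\in\D(\Lambda\otimes k\St^N)$, and then apply Proposition~\ref{P:Shape}. After a shift, each $M_v$ becomes the localisation of a module $k[X_v]\otimes_\cI U$. The pair $(\cI,U)$ depends only on $m$.

Let $K_v$ be the subdivision of the category of elements of $X_v$. Its height is bounded in terms of $m$. Projection to $\cI$ gives a monotone map $q:K_v\to\sd\cI$, and the last vertex gives a monotone map $\pi:K_v\to P$. Put $u=U\circ\lambda$. A presheaf of sets is the homotopy colimit of the representable presheaves over its category of elements. Lemma~\ref{L:Subdivision} therefore gives
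\begin{equation}\label{E:Hocolim}
k[X_v]\otimes_\cI U\simeq\hocolim_{x\in K_v}F(x),\qquad F(x)=u(qx)\boxtimes h_{\pi x}.
\end{equation}

Adjoin the empty chain as a least element to $K_v$ and to $\sd\cI$, and call the results $K_v^+$ and $J$. Extend $q$ accordingly, and extend $F$ and $u$ by zero. This does not change the colimit in \eqref{E:Hocolim}. Let $\cH^+$ be the gluing of $\bigsqcup_vkK_v^+$ and $\cH$ along $F$. Since $K_v^+$ is contractible, inverting its morphisms gives $kK_v^+\loc k$, with $i(k)$ the constant presheaf. The gluing functor takes this presheaf to \eqref{E:Hocolim}. Hence $\cH^+\loc\cG$ by Lemma~\ref{L:Gluing}.

Let $\cE$ be the gluing of $kJ$ and $\Lambda$ along $u$. It is exceptional and depends only on $m$. Order $Q=P\sqcup\bigsqcup_vK_v^+$ by adding the relations $p<x$ for $x\in K_v$ and $p\leq\pi x$. This poset is lower finite, and its height is bounded in terms of $m$. By construction, $\cH^+$ is the full subcategory of $\cE\otimes kQ$ on the objects of $\Lambda\otimes kP$ and the pairs $(qx,x)$ with $x\in K_v^+$. Lemmas~\ref{L:Restriction}, \ref{L:Subdivision} and~\ref{L:Ordinary} now give
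\[
\Lambda'\otimes k\St^{N'}\loc\cE\otimes kQ\loc\cH^+\loc\cG,
\]
where $\Lambda'$ and $N'$ depend only on $m$.
\end{proof}

\section{Cutting out subcategories by metrics}\label{sec:cutting}

In this section, we realise the star as a localisation of a category of torsion modules (Subsection~\ref{SS:StarTorsion}). We then show that such categories are metric completions (Subsection~\ref{SS:Cut}). The field $k$ is arbitrary unless stated otherwise.

\subsection{Finitely covered categories}
Call $\cA$ \textit{finitely covered} if there is a localisation $\cE\loc\cA$, with $\cE$ exceptional, such that every representable $\cA$-module lies in $L(\per\cE)$. Call a bimodule \textit{finite} if it lies in the triangulated subcategory generated by the representable bimodules. The next lemma is a version of Efimov's result on finite cell categories \cite{Efimov23}.

\begin{lemma}\label{L:Covered}
Finitely covered categories are closed under tensor products and under gluing along finite bimodules. Let $B$ be a finitely covered dg algebra whose diagonal bimodule is finite. Then the same holds for $B\langle t\rangle$, obtained by freely adjoining $t$ with $dt=r$ for a homogeneous cycle $r\in B$.
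\end{lemma}

\begin{proof}
Tensor products are clear. A finite bimodule is the localisation of a perfect bimodule over the exceptional covers. The gluing along that lift is exceptional, and Lemma~\ref{L:Gluing} applies.

Let $\Psi Y$ be the cone of the map $\Sigma^{-|r|}Y\otimes_kB\to Y$ defined by $r$. The bimodule $\Psi$ is finite. A $B\langle t\rangle$-module is a $B$-module $Y$ with a nullhomotopy of this map, that is, with a retraction of $Y\to\Psi Y$. These are the modules $(Y,Y')$ over $B\sqcup_\Psi B$ for which $Y\to\Psi Y\to Y'$ is invertible. So $B\langle t\rangle$ is finitely covered. Its diagonal is the cone of a map from a shifted free bimodule of rank one to $B\langle t\rangle\otimes_BB\langle t\rangle$, so it is finite.
\end{proof}

In particular, polynomial rings are finitely covered, and so are their localisations at countably many elements. Their diagonals are finite by the Koszul resolution. The Weyl algebra is finitely covered as well, being quasi-isomorphic to $k\langle x,\partial,t\rangle$ with $dt=\partial x-x\partial-1$.

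\subsection{The star as a category of torsion modules}\label{SS:StarTorsion}

\begin{definition}
A system of \textit{coordinates} on $\cB$ is a finite family $(e_j,x_j,\Omega_j)$. Here $e_j$ is an object, $x_j$ is a closed endomorphism of $e_j$ of degree zero, and $\Omega_j\subseteq k\setminus\{0\}$ is countable. A module $X$ is \textit{torsion} if, for each $j$, every element of $H^*X(e_j)$ is annihilated by a product of factors $x_j-\omega$ with $\omega\in\Omega_j$.
\end{definition}

Torsion modules form a localising subcategory. The cones of the maps $x_j-\omega:h_{e_j}\to h_{e_j}$ for $\omega\in\Omega_j$ are called \textit{Koszul objects}.

\begin{proposition}\label{P:Gadget}
Suppose that $k$ is not a proper subfield of any $\Fb$. There is a finitely covered dg category $W$ with coordinates whose torsion modules are generated by a countable full subcategory $\cU\subseteq\per W$ with $\cU\loc k\St$. This localisation takes some Koszul object to $h_1$.
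\end{proposition}

\begin{proof}
In both cases below, $W=W_0\sqcup_\Phi k$ with $\Phi$ finite, and each object of $W_0$ carries one coordinate. We let $\cU$ consist of the Koszul objects and of $h_o$, where $o$ is the object of $k$. We shall see that they are torsion. If $X$ is torsion and $\RHom(\cU,X)=0$, then $X(o)=0$ and every $x_j-\omega$ acts invertibly on $X(e_j)$, so $X=0$. Hence $\cU$ generates the torsion modules.

\textit{Characteristic zero.} Let $W_0$ be the Weyl algebra $D$, with the coordinate $x$ and $\Omega=\{1,2,\ldots\}$. Put $\Phi X=X\otimes_Dk[x]$, which is the cone of $\partial$ acting on $X$. The Koszul object $\delta_i$ has the values $D/(x-i)D\simeq k[\partial]$ and $k$. On $k[\partial]$, the element $x-i$ acts as differentiation with respect to $\partial$. So $\delta_i$ is torsion, $\RHom(\delta_i,\delta_i)=k$, and $\RHom(\delta_j,\delta_i)=0$ for $j\neq i$. Moreover, $\RHom(h_o,\delta_i)=k$ and $\RHom(\delta_i,h_o)=0$. Thus $\cU\simeq k\St$.

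\textit{Characteristic $p$.} Put $b(x)=x^p$. We first choose a polynomial $a$ and pairwise distinct elements $\nu_{i,n}\in k\setminus\{0\}$ for $i\geq1$ and $n\geq0$, together with elements $\mu_{i,n}\in k$ such that
\[
a(\mu_{i,n})=\nu_{i,n},\qquad a'(\mu_{i,n})\neq0,\qquad b(\mu_{i,n})=\nu_{i,n+1}.
\]
If $k$ contains a transcendental element $s$, take $a(x)=x$ and $\mu_{i,n}=\nu_{i,n}=s^{m_ip^n}$, where the $m_i$ are distinct positive integers prime to $p$. Otherwise $k=\Fb$. Fix a prime $\ell\neq p$ and distinct positive integers $m_i$ prime to $p\ell$. Take $a(x)=x^\ell$ and $\nu_{i,0}$ of multiplicative order $m_i\ell$. Choosing $\ell$-th roots inductively gives $\nu_{i,n}$ of order $m_i\ell^{n+1}$.

Let $W_0$ be the gluing of two copies of $k[x]$ along $a_*\oplus b_*$, where $a_*$ lets $x$ act as $a(x)$ and $b_*$ lets it act as $b(x)$. This bimodule is finite. A $W_0$-module is a pair $(X,Y)$ with maps $\alpha:a_*X\to Y$ and $\beta:b_*X\to Y$. The coordinates are the two variables, with the sets $\{\mu_{i,n}\}$ and $\{\nu_{i,n}\}$. Put $\Phi(X,Y)=\cone(\alpha-\beta)\in\D(k)$. Over $W_0$, the Koszul objects are
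\[
C_\mu=\big(k(\mu),\,k(a\mu)\oplus k(b\mu)\big),\qquad E_\nu=\big(0,k(\nu)\big).
\]
They are torsion. The functor $\Phi$ takes each of them to $k$, and it inverts the inclusions $E_{a\mu}\to C_\mu\leftarrow E_{b\mu}$.

We localise the torsion $W_0$-modules at these inclusions. Let $\D_\nu$ denote the category of complexes of $k[x]$-modules supported at $\nu$. It is generated by $k(\nu)$. A torsion module is a family of objects $X_\mu\in\D_\mu$ and $Y_\nu\in\D_\nu$ with maps $X_\mu\to a^!Y_{a\mu}$ and $X_\mu\to b^!Y_{b\mu}$, where $a^!$ and $b^!$ are the right adjoints of the pushforwards. It is local precisely when all these maps are invertible.

Since $a'(\mu)\neq0$, the functor $a_*:\D_\mu\to\D_{a\mu}$ is an equivalence. So the local modules form the product over $i$ of the limits $\lim_n\D_{\nu_{i,n}}$, taken along the right adjoints of $b_*a_*^{-1}$. The functor $b_*a_*^{-1}$ takes $k(\nu_{i,n})$ to $k(\nu_{i,n+1})$. Hence the $i$-th limit is $\D(\hocolim_nA_n)$, where $A_n$ is the dg endomorphism algebra of $k(\nu_{i,n})$.

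The cohomology of $A_n$ is $k$ in degrees $0$ and $1$. The transition maps vanish in degree $1$, because $x^p$ acts as a scalar on $k[x]/(x-\mu)^2$. Therefore $\hocolim_nA_n\simeq k$. The local modules thus form $\D(k^{(\N)})$, and $E_{\nu_{i,0}}$ localises to the $i$-th generator. The functor $\Phi$ factors through this localisation and takes each generator to $k$. Lemma~\ref{L:Gluing} gives $\cU\loc k\St$.
\end{proof}

\subsection{The metric}\label{SS:Cut}
Let $R$ be a localisation of $k[y]$ which is not a field. Put $R_1=R\otimes k(z)$ and $A=R_1\langle t\rangle$, where $t$ is a free variable of cohomological degree $-1$ and $dt=0$. A module is \textit{pseudo-coherent} if, for each $n$, it receives a map from a perfect module whose cone has no cohomology in degrees $\geq-n$.

\begin{lemma}\label{L:Vanishing}
Let $V\in\D(R)$ have $k(y)$-vector spaces as its cohomology. Let $V\otimes_RA\to Y\to C$ be a triangle in $\D(A)$ such that $C$ is pseudo-coherent and $H^i(Y)=0$ for $i\ll0$. Then $V=0$ and $Y=0$.
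\end{lemma}

\begin{proof}
In each degree $\leq0$, the algebra $A$ is a non-zero free left $R$-module. Suppose $V\neq0$. As $R$ is hereditary, we may assume after a shift that $k(y)$ is a summand of $V$. For $i\ll0$, the induced map $\Sigma^{-1}C\to k(y)\otimes_RA$ is surjective on $H^i$. Choose a map $C'\to\Sigma^{-1}C$ from a perfect module which is surjective on $H^i$. By compactness, the composite factors through $f^{-1}R\otimes_RA$ for some $0\neq f\in R$. This contradicts surjectivity, since $f^{-1}R\neq k(y)$. Hence $V=0$, and $Y\simeq C$ is pseudo-coherent.

Suppose $Y\neq0$, and let $b$ be minimal with $H^b(Y)\neq0$. The triangle $\Sigma A\otimes_kR_1\to A\to R_1$ gives
\[
H^{b-2}(Y\otimes_AR_1)\simeq H^b(Y)\otimes_kR_1.
\]
The left-hand side is finitely generated, because $Y\otimes_AR_1$ is pseudo-coherent over the noetherian ring $R_1$. So $H^b(Y)$ is finite dimensional over $k$. This is impossible for a non-zero $k(z)$-vector space.
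\end{proof}

\begin{theorem}\label{T:Cut}
Let $\cB$ be a finitely covered dg category with coordinates. There are a directed algebra $\Lambda$ and a smooth projective variety with the following property. Let $\cC\subseteq\per\cB$ be countable, and let $\cX$ be the category of torsion modules in $\cC^\perp$. Suppose that every compact object of $\cX$ is the cone of an endomorphism of a compact object of $\cC^\perp$. Then $\cX^c$ is a completion, with respect to an additive good metric, both of $\D^b(\modf\Lambda)$ and of the bounded derived category of the variety.
\end{theorem}

\begin{proof}
Let $R$ be obtained from $k[y]$ by inverting $y-\omega$ for all $\omega\in\bigcup_j\Omega_j$. It is not a field, since $y$ is not a unit. Let $A$ be as above, and put $A_0=R[z]\langle t\rangle$. Define
\[
\tau X=\bigoplus_jX(e_j)\otimes_{k[y]}R,\qquad\Phi_0X=\tau X\otimes_RA_0,\qquad\Phi X=\tau X\otimes_RA,
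\]
where $y$ acts on $X(e_j)$ as $x_j$. The $j$-th summand of $\Phi_0X$ is the cone of $x_j\otimes1-1\otimes y$ on $X(e_j)\otimes_kA_0$. So $\Phi_0$ is finite, and $\cB'=\cB\sqcup_{\Phi_0}A_0$ is finitely covered.

By Lemma~\ref{L:Ordinary}, there is a directed algebra $\Lambda\loc\cB'$. By \cite[Theorem~5.8]{Orlov16}, the dg category $\per\Lambda$ is an admissible subcategory of the derived category of a smooth projective variety, and hence a localisation of it. Let $\cS$ be either of these two Hom-finite categories, and let $\D$ be the corresponding unbounded derived category. We regard $\D(\cB')$ as a subcategory of $\D$.

Let $\cX'$ consist of those $X\in\cC^\perp$ for which, for each $j$, every polynomial without roots in $\Omega_j$ acts invertibly on $X(e_j)$. Then $\cX\subseteq\cX'$. For $X\in\cX'$, the cohomology of $\tau X$ is a $k(y)$-vector space, and it vanishes precisely when $X\in\cX$. Consider the categories of triples
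\[
\cK=\{(X,Y):X\in\cX',\ Y\in\D(A)\}\ \subseteq\ \cK_0=\{(X,Y):X\in\cC^\perp,\ Y\in\D(A_0)\}.
\]
Both are orthogonals in $\D$ of sets of objects of $\cS$, and for $\cK_0$ the set is countable. Let $L$ and $L_0$ be the localisations onto $\cK$ and $\cK_0$. As in Lemma~\ref{L:Gluing}, the category $\cK$ is glued from $\cX'$ and $\D(A)$ along $\Phi$. Thus for a compact object $(X,Y)$ of $\cK$, the module $X$ is compact in $\cX'$ and $\cone(\Phi X\to Y)$ is perfect over $A$. We define an additive good metric by
\[
B_n=\big\{S\in\cS: LS\simeq(0,Y)\text{ with }H^i(Y)=0\text{ for }i>-n\big\}.
\]
We show that its completion consists of the triples $(X,0)$ with $X\in\cX^c$.

Let $E=\hocolim S_n$ lie in $\cY_s$, where $(S_n)$ is Cauchy. As $B_s$ contains every object of $\cS$ killed by $L$, we have $E\in\cK$. So $E\simeq\hocolim LS_n$, and we write $E=(X,Y)$. The first components of the $LS_n$ are eventually constant, so $X$ is compact in $\cX'$. The module $C=\cone(\Phi X\to Y)$ is a colimit of perfect modules along maps whose cones lie in lower and lower degrees. Hence $C$ is pseudo-coherent. For $i\geq s$, the triple $(0,\Sigma^iA\oplus\Sigma^{i+1}A)$ lies in $L(B_s)$, so $H^{-i}(Y)=0$. Lemma~\ref{L:Vanishing} gives $\tau X=0$ and $Y=0$. Thus $X\in\cX$, and $X$ is compact there.

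Conversely, let $X\in\cX^c$. By assumption, $X$ is the cone of an endomorphism of a compact object $X_1$ of $\cC^\perp$. Since $\Phi_0X=0$, the triple $(X,0)$ is the cone of an endomorphism of the compact object $(X_1,\Phi_0X_1)$ of $\cK_0$. Hence $(X,0)\simeq L_0S$ for some $S\in\cS$.

We now argue as in the proof of \cite[Corollary~4.4]{Mat3}. List the shifts of the objects defining $\cK_0$ so that each occurs infinitely often. Starting from $S$, at the $n$-th step take the cone of a basis of the morphisms from the $n$-th object on the list. The homotopy colimit of this sequence is $L_0S$. Its cones lie in every $B_n$, so it is Cauchy. Finally, for $S'\in B_1$ we have
\[
\Hom(S',(X,0))\simeq\Hom(LS',(X,0))=0,
\]
because $LS'$ has the form $(0,Y)$. So $(X,0)$ belongs to the completion.
\end{proof}

\section{Classifying the possible completions}

We now assemble the main theorems (Subsection~\ref{SS:Main}) and examine their hypotheses (Subsection~\ref{SS:Limits}).

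\subsection{Universal algebras}\label{SS:Main}

\begin{theorem}\label{T:Universal}
Let $k$ be a field which is not a proper subfield of any $\Fb$. Let $k_0\subseteq k$ be almost finitely generated and $d\in\N$. There are a directed algebra $\Lambda$ and a smooth projective variety $X$ over $k$ with the following property. For every countable dg category $\cA$ over $k_0$ with $\Ddim\cA\leq d$, the category $\per(\cA\otimes_{k_0}k)$ is a completion of $\D^b(\modf\Lambda)$ and of $\D^b(\coh X)$ with respect to additive good metrics.
\end{theorem}

\begin{proof}
Put $\cA_k=\cA\otimes_{k_0}k$. Let $k_0$ be separable algebraic over the finitely generated field $k_1$. Then $k_0$ is obtained from $k_0\otimes_{k_1}k_0$ by inverting a sequence of idempotents. This has two consequences. Firstly, $\cA\otimes_{k_1}k\loc\cA_k$. Secondly, an external product over $k_0$ is a telescope of copies of the external product over $k_1$, so $\cA$ has diagonal dimension at most $2d+1$ over $k_1$. Apply Proposition~\ref{P:Layered} and Theorem~\ref{T:Star} over $k_1$ and extend scalars. We obtain
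\[
\Lambda_0\otimes k\St^N\loc\cA_k
\]
with a directed $k$-algebra $\Lambda_0$ and a number $N$ which do not depend on $\cA$.

Take $W$ and $\cU$ from Proposition~\ref{P:Gadget}. Put $\cB_1=\Lambda_0\otimes W^{\otimes N}$ and $\cB=\cB_1\otimes W$. Both are finitely covered, and we give them all the coordinates coming from their factors. The coreflection $\Gamma$ of $\D(W)$ onto the torsion modules preserves coproducts. A torsion module over $\cB_1$ or $\cB$ is unchanged when $\Gamma$ is applied in each variable. So the torsion modules over $\cB_1$ and $\cB$ form the categories $\D(\Lambda_0\otimes\cU^{\otimes N})$ and $\D(\Lambda_0\otimes\cU^{\otimes N}\otimes\cU)$, respectively.

We have $\Lambda_0\otimes\cU^{\otimes N}\loc\cA_k$. Let $\cC_1$ be a countable set of perfect torsion $\cB_1$-modules defining this localisation. Similarly, let $\cC_2\subseteq\per W$ define $\cU\loc k\St\loc k$, where the second step is restriction to $1\in\St$. Denote by $L_2$ the localisation of $\D(W)$ at $\cC_2$. The torsion modules in $\cC_2^\perp$ are generated by $L_2\delta$ for a Koszul object $\delta=\cone(h_e\to h_e)$.

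Let $\cC$ consist of the external products of the objects of $\cC_1$ and of $\cC_2$ with the representable modules of the other factor. The category $\cX$ of torsion modules in $\cC^\perp$ is then equivalent to $\D(\cA_k)$ via $M\mapsto M\boxtimes L_2\delta$. Let $M\in\per\cA_k$. It is compact in $\cC_1^\perp$, because $\D(\cA_k)$ is generated by localisations of perfect $\cB_1$-modules. Hence $M\boxtimes L_2h_e$ is compact in $\cC^\perp$, and $M\boxtimes L_2\delta$ is the cone of one of its endomorphisms. So Theorem~\ref{T:Cut} applies. The algebra and the variety it provides depend only on $\cB$, and thus not on $\cA$.
\end{proof}

\begin{theorem}\label{T:Characterisation}
Let $k$ be almost finitely generated and not a proper subfield of any $\Fb$. For an idempotent complete $k$-linear triangulated category $\cT$, conditions \textup{(i)--(iv)} of Theorem~\ref{T:IntroChar} are equivalent.
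\end{theorem}

\begin{proof}
Condition (iv) implies (i) and (ii) by Theorem~\ref{T:Universal} with $k_0=k$. The categories completed in (i) and (ii) have the form $\per B$ with $B$ countable and smooth, so each of these conditions implies (iii).

Assume (iii). The field $k$ is countable, so $\cT$ has countably many isomorphism classes by Theorem~\ref{T:Converse}. By the same theorem, a set of representatives spans a countable dg category $\cA$ of finite diagonal dimension. As $\cT$ is idempotent complete, $\cT\simeq\per\cA$.
\end{proof}

\begin{corollary}\label{C:Examples}
Let $k$ be algebraically closed. The categories $\D^b(\coh Y)$ and $\per Y$ for $Y$ separated of finite type, the categories $\D^b(\modf A)$ and $\per A$ for $A$ finite dimensional, the idempotent completions of the corresponding singularity categories, and $\per A$ for $A$ homotopically finite are all metric completions of bounded derived categories of directed algebras.
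\end{corollary}

\begin{proof}
The categories $\D^b(\coh Y)$ and $\D^b(\modf A)$ have the form $\per B$ with $B$ smooth \cite{Lunts10,ELS20}. The scheme or algebra and a classical generator are defined over a finitely generated subfield $k_0$. Hence $B\simeq B_0\otimes_{k_0}k$ with $B_0$ countable. Perfectness can be tested after a field extension, so $B_0$ is smooth. After enlarging $k_0$, a generator of the perfect complexes is defined over $B_0$. The subcategory it generates and the quotient by that subcategory have finite diagonal dimension. Theorem~\ref{T:Universal} applies to all three categories.

A homotopically finite dg algebra is smooth, and it is a homotopy retract of a finite cell dg algebra $B$ \cite{TV07}. It is therefore the telescope of an endomorphism of $B$. Both $B$ and the endomorphism are defined over a finitely generated subfield, and we conclude as before.
\end{proof}

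\begin{example}
A smooth quasi-projective variety of dimension $n$ has diagonal dimension at most $2n$. Indeed, the diagonal has a resolution by sums of external products of line bundles, and it splits off the part of this resolution in homological degrees $\leq2n$. So there is one complex directed algebra whose completions include $\D^b(\coh Y)$ for all smooth quasi-projective $n$-folds $Y$ defined over $\overline{\mathbb{Q}}$. There is also one directed algebra over $\Fb$ that does this for all such $n$-folds over $\Fb$.
\end{example}

\subsection{Necessity of the hypotheses}\label{SS:Limits}
We finish by showing that the bound on the dimension and the field of definition are both needed.

\begin{example}
Let $k$ be countable and $K=k(x_1,\ldots,x_n)$. Every dg model of $\D^b(\modf K)$ is Morita equivalent to $K$. External products of $K$-modules are free bimodules, so $\Ddim K$ is the projective dimension of $K$ over $K\otimes K$, which is $n$. By Theorem~\ref{T:Converse}, no smooth dg algebra works for all $d$ in Theorem~\ref{T:Universal}. With infinitely many variables, we obtain a countable category which is not a completion of $\per B$ for any countable smooth $B$.
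\end{example}

\begin{proposition}\label{P:Derivation}
Let $B$ be a dg algebra over a subfield $k_0\subseteq k$. Let $E$ be an object of a completion of $\per(B\otimes_{k_0}k)$ with $\Hom(E,\Sigma E)=0$. Then every $k_0$-derivation $\partial$ of $k$ extends to a derivation of $\End(E)$.
\end{proposition}

\begin{proof}
Make $V=k[\epsilon]/(\epsilon^2)$ a $k$-bimodule, with the usual right action and with $a\in k$ acting on the left as $a+\partial(a)\epsilon$. The functor $G=-\otimes_kV$ on $\D(B\otimes_{k_0}k)$ lies in a natural triangle $\id\to G\to\id$. This triangle splits at $E$. With respect to a splitting, $G(f)$ is a triangular matrix with diagonal entries $f$ for every $f\in\End(E)$. Its remaining entry is a derivation in $f$, and it equals $\partial(a)$ for $f=a\cdot\id$.
\end{proof}

\begin{example}
Let $k=\mathbb{C}$, and let $\mathbb{X}_\lambda$ be the tubular weighted projective line of type $(2,2,2,2)$ with weighted points $\infty,0,1,\lambda$. It has a tilting bundle whose endomorphism ring is a canonical algebra. Suppose that $\partial$ extends to this algebra. After subtracting an inner derivation, the extension kills the idempotents of the vertices. It then preserves the four lines spanned by the arms in the two-dimensional space of paths from the source to the sink. This forces $\partial\lambda=0$.

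By Proposition~\ref{P:Derivation}, if $\D^b(\coh\mathbb{X}_\lambda)$ lies in a completion of a category defined over $k_0$, then $\lambda$ is algebraic over $k_0$. Choose algebraically independent $\lambda_1,\lambda_2,\ldots$. The direct sum of the categories $\D^b(\coh\mathbb{X}_{\lambda_n})$ has a countable dg model of finite diagonal dimension. However, it is not a completion of the derived category of any directed algebra or smooth projective variety, since these are defined over finitely generated fields. So Theorem~\ref{T:Characterisation} does not extend to $\mathbb{C}$, and the algebra in Theorem~\ref{T:Universal} must depend on $k_0$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AI12} T.~Aihara and O.~Iyama, Silting mutation in triangulated categories, \textit{J. Lond. Math. Soc.} 85 (2012).
\bibitem{BF12} M.~Ballard and D.~Favero, Hochschild dimensions of tilting objects, \textit{Int. Math. Res. Not.} (2012).
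\bibitem{CG24} C.~Cummings and S.~Gratz, Metric completions of discrete cluster categories, arXiv:2407.17369.
\bibitem{DT23} A.~Djament and A.~Touz\'e, Finitude homologique des foncteurs sur une cat\'egorie additive et applications, \textit{Trans. Amer. Math. Soc.} 376 (2023).
\bibitem{Efimov20} A.~I.~Efimov, Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration, \textit{Invent. Math.} 222 (2020).
\bibitem{Efimov23} A.~I.~Efimov, Wall finiteness obstruction for DG categories, preprint, 2023.
\bibitem{EL21} A.~Elagin and V.~Lunts, Three notions of dimension for triangulated categories, arXiv:1901.09461.
\bibitem{ELS20} A.~Elagin, V.~Lunts and O.~Schn\"urer, Smoothness of derived categories of algebras, \textit{Mosc. Math. J.} 20 (2020).
\bibitem{LT23} M.~Land and G.~Tamme, $K$-theory and pushouts, preprint, 2023.
\bibitem{Lunts10} V.~Lunts, Categorical resolution of singularities, \textit{J. Algebra} 323 (2010).
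\bibitem{Mat1} C.~Matou\v{s}ek, Metric completions of triangulated categories from finite dimensional algebras, \textit{Appl. Categ. Structures} 34 (2026).
\bibitem{Mat2} C.~Matou\v{s}ek, Metric completions of triangulated categories from hereditary rings, arXiv:2508.20283.
\bibitem{Mat3} C.~Matou\v{s}ek, Comparing metric completions of triangulated categories with Verdier quotients, arXiv:2610.39035.
\bibitem{Neeman92} A.~Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 25 (1992).
\bibitem{Neeman25} A.~Neeman, The categories $\mathcal{T}^c$ and $\mathcal{T}^b_c$ determine each other, arXiv:1806.06471v2.
\bibitem{NRS04} A.~Neeman, A.~Ranicki and A.~Schofield, Representations of algebras as universal localizations, \textit{Math. Proc. Cambridge Philos. Soc.} 136 (2004).
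\bibitem{Olander} N.~Olander, Fully faithful functors and dimension, arXiv:2110.09256.
\bibitem{Orlov16} D.~Orlov, Smooth and proper noncommutative schemes and gluing of DG categories, \textit{Adv. Math.} 302 (2016).
\bibitem{Scholze} P.~Scholze, \textit{Lectures on Condensed Mathematics}, University of Bonn, 2019.
\bibitem{Thomason97} R.~W.~Thomason, The classification of triangulated subcategories, \textit{Compositio Math.} 105 (1997).
\bibitem{TV07} B.~To\"en and M.~Vaqui\'e, Moduli of objects in dg-categories, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 40 (2007).
\end{thebibliography}

\end{document}
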